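\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title{The complexity of taut fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\proofstart}{{\noindent \bf Proof.\ }}
\newcommand{\proofend}{$\quad \qed$}
\newcommand{\note}{{\noindent \bf Note.\ }}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zvol}{\mathrm{Zvol}}
\newcommand{\Qvol}{\mathrm{Qvol}}
\newcommand{\tetvol}{\mathrm{tetvol}}
\newcommand{\moves}{\mathrm{moves}}

\begin{document}
\maketitle

\begin{abstract}
How few tetrahedra are needed to extend a triangulation $\sigma$ of the
2-sphere to a triangulation of the 3-ball? Sleator, Tarjan, and Thurston
studied this number in their work on rotation distance. Doyle, Ellison,
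and Wang showed that it is the least $L_1$-norm of an integral filling of
$\sigma$. We prove that deciding whether it is at most a given integer is
NP-complete. We also prove that for each fixed $\eps>0$ it can be
approximated within a factor $1+\eps$ in time $O(v\log v)$, where $v$ is
the number of vertices. The number of bistellar moves needed to reduce
$\sigma$ to the boundary of a tetrahedron is likewise NP-hard to compute
and has a polynomial-time approximation scheme. For integral fillings of
surfaces of unbounded genus there is no such scheme unless
$\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{Overview}

Let $\sigma$ be a simplicial triangulation of $S^2$ with $v$ vertices.
Write $\tetvol(\sigma)$ for the least number of tetrahedra, or `tets', in
a simplicial triangulation of $B^3$ whose boundary is $\sigma$.

As in Doyle, Ellison, and Wang \cite{taut}, we work with integral chains
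in the full simplex on a large vertex set, and $|\cdot|$ is the
$L_1$-norm. A 3-chain $M$ \emph{fills} the 2-cycle $X$ if $\del M=X$. The
least possible $|M|$ is $\Zvol(X)$, and fillings that attain it are
\emph{taut}. An oriented triangulated surface $\sigma$ determines a cycle
$X(\sigma)$, and $\Zvol(\sigma)$ means $\Zvol(X(\sigma))$. By
\cite[Theorem 2 and Proposition 4]{taut}, a taut filling of a triangulated
sphere is a simplicial ball with no interior vertices. So
\[
\tetvol(\sigma)=\Zvol(\sigma).
\]

This paper determines how hard it is to compute that number.
\begin{itemize}
\item Deciding whether $\tetvol(\sigma)\leq k$ is NP-complete
(Theorem \ref{hard}).
\item For each fixed $\eps>0$, a filling of size at most
$(1+\eps)\,\tetvol(\sigma)$ can be found in time $O(v\log v)$
(Theorem \ref{scheme}).
\item Computing the number of bistellar moves needed to simplify $\sigma$
is also NP-hard, and also has an approximation scheme
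(Theorem \ref{pachner}).
\item Unless $\mathrm{P}=\mathrm{NP}$, there is no approximation scheme
for $\Zvol$ on surfaces of arbitrary genus (Theorem \ref{genus}).
\end{itemize}

The obstacle to proving hardness is that any four vertices may span a
tet. A gadget has no way to hide from the rest of the sphere, or to forbid
an unwanted filling. We overcome this with a triangulated hexagon, the
\emph{ribbon}, whose effect on $\Zvol$ can be computed exactly whatever
surrounds it (Theorem \ref{ribbon}). A ribbon acts as a constraint between
the diagonals of two adjacent quadrilaterals. Once the ribbons are
accounted for, our sphere falls apart as a connected sum, and ribbons are
the only channel by which the summands affect each other.

The approximation scheme comes from cutting $\sigma$ into many small
pieces at once, in such a way that no tet can help to fill two of them.

\section{Background}

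Sleator, Tarjan, and Thurston (STT) \cite{stt} used $\tetvol$ as a lower
bound for the flip distance between triangulations of a polygon, or
equivalently the rotation distance between binary trees. By means of
hyperbolic volume they showed that the maximum of $\tetvol$ is $2v-10$ for
large $v$. They also proposed the linear programming relaxation $\Qvol$,
in which chains have rational coefficients. Mathieu and Thurston \cite{mt}
developed this idea, and Doyle, Ellison, and Wang \cite{filling} used it
to obtain $2v-10$ for all $v\geq13$.

Rounding up $\Qvol$ gives $\Zvol$ in many examples. Ellison \cite{ellison}
showed that the gap can nevertheless be arbitrarily large, and pointed out
that $\Zvol$ is computable in polynomial time wherever rounding works.
Theorem \ref{hard} shows that no efficiently computable improvement of
$\Qvol$ can be exact, unless $\mathrm{P}=\mathrm{NP}$. As for
approximation, the best guarantee we know of in the literature is the
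factor 2 obtained by coning.

Several neighboring problems are known to be hard. The closest is that of
Below, De Loera, and Richter-Gebert \cite{bdr}: finding a smallest
\emph{geometric} triangulation of a convex 3-polytope. Their reduction
uses coordinates to control which tets can coexist. Richter-Gebert
\cite{rg} proved hardness for triangulating a polyhedral 3-ball with a
prescribed cell structure. Finding a smallest chain with given boundary in
a \emph{prescribed} complex is also hard \cite{dh,bmn}. In all these
problems the input restricts the available simplices, which ours does not.

Dorfer \cite{dorfer} recently proved that flip distance in a convex
polygon is NP-complete. That does not settle the question for $\tetvol$,
since Wang \cite{wang} showed that the two numbers can differ by a factor
approaching $3/2$. Tillmann and Tsvietkova \cite{tt} proved that it is
NP-hard to minimize the number of moves between triangulations of $S^3$,
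when certain edge collapses are allowed along with bistellar moves.

We borrow several ideas. Counting the tets destroyed by identifying
vertices follows the normalization arguments of STT, Pournin
\cite{pournin}, and \cite{taut}. The twisted triangular prism goes back to
Sch\"onhardt, and has served in geometric hardness proofs \cite{rs,bdr}.
Forcing an interior edge by means of a path whose vertices are all joined
to its two ends is a device of \cite{bdr}. Approximation by planar
separators is due to Lipton and Tarjan \cite{lt}.

\section{Projections}

For a vertex or edge $s$, let $\deg(s,M)$ count the simplices of the chain
$M$ that contain $s$, with multiplicity. Coning a 2-cycle $X$ from a
vertex $x$ gives a filling, so
\begin{equation}\label{cone}
\Zvol(X)\leq |X|-\deg(x,X).
\end{equation}
Fillings can be added, so
\[
|\Zvol(X)-\Zvol(X')|\leq \Zvol(X-X').
\]
In particular, flipping an edge changes $\Zvol$ by at most 1.

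Any map $\pi$ of the vertex set to itself induces a chain map. A simplex
\emph{dies} under $\pi$ if two of its vertices have the same image. If $M$
fills $X$, then $\pi M$ fills $\pi X$, and $|\pi M|$ is at most the number
of tets of $M$ that survive.

\begin{prop}\label{pieces}
Let $A_1,\ldots,A_n$ be vertex sets, with points $p_i\in A_i$ such that
any two of the sets $A_i\setminus\{p_i\}$ share at most one vertex. Let
$\pi_i$ fix $A_i$ and send all other vertices to $p_i$. Then
$\sum_i|\pi_iM|\leq|M|$ for every 3-chain $M$. Consequently, for every
2-cycle $X$,
\[
\sum_i\Zvol(\pi_iX)\;\leq\;\Zvol(X)\;\leq\;
\sum_i\Zvol(\pi_iX)+\Bigl|X-\sum_i\pi_iX\Bigr|.
\]
\end{prop}

\proofstart
A tet that survives $\pi_i$ has at least three vertices in
$A_i\setminus\{p_i\}$. Any two triples of vertices of a tet share at least
two vertices, so a tet survives for at most one $i$. This gives the first
assertion, and with it the lower bound. For the upper bound, fill each
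$\pi_iX$ and cone what is left.
\proofend

\medskip
The case of two sets recovers Ellison's additivity theorem
\cite{ellison}, by the argument used in \cite{taut}.

\begin{corollary}\label{add}
If the 2-cycles $X_1,X_2$ share at most three vertices, then
$\Zvol(X_1+X_2)=\Zvol(X_1)+\Zvol(X_2)$. Any filling $M$ of $X_1+X_2$
projects to fillings $M_i$ of $X_i$ with $|M_1|+|M_2|\leq|M|$.
\end{corollary}

\proofstart
Choose $A_i$ containing the vertices of $X_i$, with $|A_1\cap A_2|=3$, and
choose distinct $p_1,p_2\in A_1\cap A_2$. A 2-cycle on three vertices is
zero, so $\pi_i(X_1+X_2)=X_i$. Apply Proposition \ref{pieces}.
\proofend

\section{Small degrees}

The next two propositions apply to arbitrary 2-cycles.

\begin{prop}\label{edge}
Suppose that the part of $X$ containing the edge $uw$ is
$[u,w,x]+[w,u,y]$, with $x\neq y$. Let $M$ fill $X$. Then
$\deg(uw,M)\geq1$.
\begin{enumerate}
\item If $\deg(uw,M)=1$, the tet containing $uw$ is $uwxy$. Removing it
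from $M$ leaves a filling of the cycle obtained by flipping $uw$ to $xy$.
\item If $\deg(uw,M)=2$, the tets containing $uw$ are $uwxs$ and $uwsy$
for some vertex $s$.
\end{enumerate}
\end{prop}

\proofstart
Write the part of $M$ containing $uw$ as $\sum_i[u,w,s_i,t_i]$. Comparing
the triangles through $uw$ in $\del M=X$, we find that the 1-chain
$\sum_i[s_i,t_i]$ has boundary $x-y$. It is therefore a path from $y$ to
$x$ together with cycles, and each cycle has at least three edges.
\proofend

\begin{prop}\label{vertex}
Suppose that the triangles of $X$ containing $u$ form a wheel, each with
multiplicity one.
\begin{enumerate}
\item If the rim has length 3, then $\Zvol(X)\geq1+\Zvol(X')$, where $X'$
is obtained by replacing the wheel with a triangle.
\item If the rim has length 4, then $\Zvol(X)\geq2+\Zvol(X')$ for at least
one of the two cycles $X'$ obtained by replacing the wheel with two
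triangles.
\end{enumerate}
\end{prop}

\proofstart
Let $M$ be a taut filling. Sending $u$ to a rim vertex $w$ turns $X$ into
one of the cycles $X'$ and kills $\deg(uw,M)\geq1$ tets. This proves the
first part.

If the rim is $w_1w_2w_3w_4$, the edges $uw_1$ and $uw_2$ cannot both have
degree 1 in $M$. Otherwise Proposition \ref{edge} would put both
$uw_1w_2w_4$ and $uw_1w_2w_3$ in $M$, and both contain $uw_1$. So one
choice of $w$ kills at least two tets.
\proofend

\section{Ribbons}

A \emph{quad} $(a,b,c,d)$ is an oriented quadrilateral, with its vertices
listed in cyclic order and its first side $ab$ designated as its
\emph{gate}. We say that the quad is \emph{on} when it is triangulated by
the diagonal $ac$, and \emph{off} when it is triangulated by $bd$.

Two quads $(b,a,p,q)$ and $(a,b,q',p')$ with a common gate form a hexagon
$a,p,q,b,q',p'$. Switching each quad on or off gives four triangulations
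of this hexagon. Call three of them \emph{permitted}, namely those in
which at least one quad is off.

The \emph{ribbon} $R_m$ is another triangulation of the same hexagon. Its
vertices are $a$, $b$, and $x_0,\ldots,x_{2m+1}$, where
\[
x_0=p,\qquad x_1=q,\qquad x_{2m}=p',\qquad x_{2m+1}=q'.
\]
Put $h_l=a$ for odd $l$ and $h_l=b$ for even $l$. The $4m$ triangles of
$R_m$ are
\[
x_{l-1}x_lx_{l+1}\quad\mbox{and}\quad h_lx_{l-1}x_{l+1},
\qquad 1\leq l\leq 2m.
\]
So $R_m$ is a zigzag strip with one side coned to $a$ and the other to
$b$. It has a symmetry exchanging $a$ with $b$, $p$ with $q'$, and $q$
with $p'$.

Fix any 2-chain $O$, the \emph{outside}, whose boundary is the negative of
the boundary of the hexagon. If $D$ is a triangulation of the hexagon
whose interior vertices do not occur in $O$, write
\[
z(D)=\Zvol(O+D).
\]
Let $z_*$ be the least value of $z$ on the three permitted triangulations.

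\begin{theorem}\label{ribbon}
If $m\geq19$, then $z(R_m)=z_*+3m$, whatever the outside may be.
\end{theorem}

\proofstart
For the upper bound it suffices to show $\Zvol(R_m-T)\leq3m$ for each
permitted $T$. The cycle $R_m-T$ has $4m+4$ triangles. If exactly one quad
is on, then $T$ is a fan at $a$ or at $b$. That vertex has degree $m+4$ in
$R_m-T$, and \eqref{cone} applies. If both quads are off, then $p$ has
degree 3 in $R_m-T$. Remove it with one tet. This leaves $4m+2$ triangles,
of which $m+3$ contain $b$, and coning from $b$ uses $3m-1$ further tets.

For the lower bound we start with a crude estimate. The fan $T$ at $a$ is
permitted, and coning $D-T$ from $a$ uses at most $|D|$ tets. So for every
$D$,
\begin{equation}\label{crude}
z(D)\geq z_*-|D|.
\end{equation}
We will prove by induction on $m\geq2$ that
\begin{equation}\label{induct}
z(R_m)\geq z_*+\min(3m,\;4m-19).
\end{equation}
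The case $m=2$ follows from \eqref{crude}. Let $m\geq3$, and let $M$ be a
taut filling of $O+R_m$. Consider the edges $e_l=x_{l-1}x_{l+1}$ for
$l=2,3,4$. Each has an endpoint interior to the hexagon, so Proposition
\ref{edge} applies to it.

\step{Shortening.}
Suppose that all three edges have degree at least 2 in $M$. We claim that
for some $e\in\{e_2,e_4\}$, at least four tets of $M$ contain $e_3$ or
$e$.

If $\deg(e_3,M)\geq3$, take $e=e_2$. Some tet contains the triangle
$bx_1x_3$. It contains $e_2$, and it cannot contain $e_3=x_2x_4$ as well.

If $\deg(e_3,M)=2$, the tets at $e_3$ are $x_2x_4as$ and $x_2x_4sx_3$.
One of them contains $e_2$ only if $s=x_1$, and one of them contains $e_4$
only if $s=x_5$. So we can choose $e$ lying in neither, and $e$ lies in at
least two other tets. This proves the claim.

Now send $x_4$ to $x_2$. At the same time send $x_3$ to $x_1$ if $e=e_2$,
or $x_5$ to $x_3$ if $e=e_4$. This fixes $O$, turns $R_m$ into a copy of
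$R_{m-1}$, and kills at least four tets. Hence
$z(R_m)\geq z(R_{m-1})+4$, and \eqref{induct} follows.

\step{Pinching.}
From now on suppose that one of the three edges $e_l$ has degree 1. To
describe the result of flipping it, we introduce a family of pinched
ribbons.

For $i\geq1$, let $H_i$ consist of the triangles $x_{t-1}x_tx_{t+1}$ and
$h_tx_{t-1}x_{t+1}$ for $1\leq t<i$, together with $h_ix_{i-1}x_i$. Call
$x_i$ its \emph{tip}. Thus $H_1$ is the triangle $apq$, with tip $q$. Let
$H'_j$ be the symmetric object built from the other end of the hexagon.
The triangulation $P(i,k,j)$ consists of $H_i$, $H'_j$, and a path
$y_0,\ldots,y_k$ from the first tip to the second, with every edge of the
path coned to both $a$ and $b$. If $k=0$ the tips coincide; this will
occur only with $i,j\geq2$.

Flipping $e_l$ turns $R_m$ into $P(l,0,2m+1-l)$. By Proposition
\ref{edge},
\[
z(R_m)\geq1+z(P(l,0,2m+1-l)).
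\]

\step{Working outward.}
If $i\geq3$, the vertex $x_{i-1}$ of $P(i,k,j)$ is interior and has degree
4, with rim $h_i,x_{i-3},x_{i-2},x_i$. Replacing its wheel by the diagonal
$x_{i-3}x_i$ gives a copy of $P(i-1,k,j)$. Using the diagonal $h_ix_{i-2}$
gives $P(i-2,k+1,j)$. By Proposition \ref{vertex}, one of these
replacements lowers $z$ by at least 2. The same holds at the other end.

Continue until $i,j\in\{1,2\}$. Suppose we have made $\alpha$ replacements
of the first kind and $k$ of the second. Put $\beta=i+j-2$, the number of
ends with index 2. Then
\begin{equation}\label{tally}
\alpha+2k+\beta=2m-1,\qquad
z(R_m)\geq1+2\alpha+2k+z(P(i,k,j)).
\end{equation}

If $k\leq2$, then $P(i,k,j)$ has at most 10 triangles and
$\alpha\geq2m-3-2k$. So \eqref{crude} and \eqref{tally} give
\[
z(R_m)-z_*\geq 4m-15-2k\geq4m-19,
\]
as required. We may therefore assume $k\geq3$.

\step{Restoring the gate.}
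Let $P^\circ$ consist of $H_i$, $H'_j$, and the two triangles joining
their tips to the edge $ab$. We claim that for every $n\geq1$,
\begin{equation}\label{path}
z(P(i,n,j))\geq z(P^\circ)+\min(n,\;2n-3).
\end{equation}
For $n=1$ the two triangulations differ by a flip. For $n\geq2$, apply
Proposition \ref{vertex} to $y_1$, whose rim is $a,y_0,b,y_2$. The
diagonal $y_0y_2$ gives $P(i,n-1,j)$, and \eqref{path} follows by
induction. The diagonal $ab$ leaves $y_2,\ldots,y_{n-1}$ to be removed one
after another at degree 3. We then reach $P^\circ$ having lowered $z$ by
at least $2+(n-2)=n$. This proves \eqref{path}. Since $k\geq3$, we get
\[
z(P(i,k,j))\geq z(P^\circ)+k.
\]

In $P^\circ$, an end with index 1 is just a quad that is off. An end with
index 2 is a quad containing one vertex of degree 4. Proposition
\ref{vertex} removes that vertex, lowering $z$ by at least 2 and leaving
the quad on or off. If $\beta\leq1$ the result is permitted, so
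$z(P^\circ)\geq z_*+2\beta$. If $\beta=2$ the result is at most one flip
from a permitted triangulation, so $z(P^\circ)\geq z_*+3$. In every case
$z(P^\circ)\geq z_*+\frac32\beta$.

Substituting in \eqref{tally},
\[
z(R_m)-z_*\;\geq\;1+2\alpha+3k+\tfrac32\beta
\;\geq\;1+\tfrac32(2m-1)\;=\;3m-\tfrac12 .
\]
The left side is an integer, so it is at least $3m$. This completes the
proof of \eqref{induct}, and for $m\geq19$ the minimum there is $3m$.
\proofend

\section{Prisms and forks}

To evaluate our gadgets we need a lower bound for small spheres.

\begin{prop}\label{chord}
A triangulated sphere with $v$ vertices has $\Zvol\geq v-3$. If its graph
contains a 4-cycle with no chord, then $\Zvol\geq v-2$.
\end{prop}

\proofstart
By \cite{taut}, a taut filling is a simplicial ball without interior
vertices. If it has $e$ interior edges, Euler's formula shows that it has
$v-3+e$ tets.

Suppose $e=0$, so that the ball and the sphere have the same graph. Order
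the tets so that each one after the first shares a triangle with an
earlier one. Since there are only $v-3$ tets, each must introduce a new
vertex. So the earlier neighbors of any vertex are mutually adjacent.
Applying this to the last vertex of a 4-cycle produces a chord.
\proofend

\medskip
A \emph{gadget} will be a subdivision of an oriented triangle $[a,b,c]$
into triangles and quads. Switching each quad on or off, and closing up
with $-[a,b,c]$, gives a triangulated sphere. If this sphere has $v$
vertices, call $\Zvol-(v-3)$ the \emph{excess} of the gadget in that
state. The excess is a nonnegative integer.

The \emph{prism} has three new vertices $x,y,z$, the triangle $[x,y,z]$,
and the quads
\[
(a,b,y,x),\qquad(b,c,z,y),\qquad(c,a,x,z).
\]

\begin{prop}\label{prism}
A prism has excess 0 just when at least one quad is on and at least one is
off.
\end{prop}

\proofstart
If all three quads agree, the sphere is an octahedron, which has a
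chordless 4-cycle. Otherwise, after rotating the labels, the first quad is
on and the second is off. Then $y$ has degree 5, and \eqref{cone} gives
$\Zvol\leq8-5=3$.
\proofend

\medskip
The \emph{fork} has four new vertices $u,w,y,z$, the triangles
\[
[b,c,w],\qquad[c,y,w],\qquad[c,z,y],
\]
and the quads
\[
Q_0=(c,a,u,z),\qquad Q_1=(a,b,w,u),\qquad Q_2=(w,y,z,u).
\]

\begin{prop}\label{fork}
A fork has excess 0 if $Q_0$ is on and $Q_1,Q_2$ are off, and also if
$Q_0$ is off and $Q_1,Q_2$ are on. It has positive excess if $Q_0$ is off
and at least one of $Q_1,Q_2$ is off.
\end{prop}

\proofstart
In the first state $u$ has degree 6, and in the second $w$ has degree 6.
Either way $\Zvol\leq10-6=4$.

If $Q_0$ is off, the edge $cu$ is absent. If $Q_1$ is also off, $aw$ is
absent, and the 4-cycle $a,u,w,c$ has no chord. If $Q_2$ is off, $wz$ is
absent, and the 4-cycle $z,u,w,c$ has no chord.
\proofend

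\section{Hardness}

Call a Boolean formula in conjunctive normal form \emph{tidy} if each
clause involves two or three distinct variables, and each variable occurs
exactly three times, twice with one sign and once with the other. The
\emph{incidence graph} joins each variable to the clauses in which it
occurs. For a tidy formula it has maximum degree 3.

We state the reduction for any surface, so that we can use it again later.

\begin{prop}\label{reduction}
Let $\varphi$ be a tidy formula. Let $\Lambda$ be a triangulated closed
oriented surface, with a given subdivision of the incidence graph of
$\varphi$ as a subgraph of its dual graph. In polynomial time we can
construct an integer $K$, and a triangulation $\sigma$ of the same surface
with $O(|X(\Lambda)|)$ triangles, such that
\[
\mu=\Zvol(\sigma)-\Zvol(\Lambda)-K
\]
is nonnegative and has the following properties.
\begin{enumerate}
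\item If $\varphi$ is satisfiable, then $\mu=0$.
\item Some truth assignment violates at most $3\mu$ clauses.
\end{enumerate}
\end{prop}

\proofstart
Each variable and each clause occupies a triangle of $\Lambda$. Each
occurrence of a variable in a clause is a path in the dual graph, which we
call a \emph{wire}.

\step{Construction.}
Suppose a variable occurs twice as the literal $\ell$ and once as
$\neg\ell$. Label its triangle $[a,b,c]$ so that the wire for $\neg\ell$
leaves through $ca$, and insert a fork. The wire through $ca$ now starts
at the gate of $Q_0$, and the wire through $ab$ at the gate of $Q_1$.
Extend the wire through $bc$ inward, across $[b,c,w]$ and $[c,y,w]$, so
that it starts at the gate $wy$ of $Q_2$.

Next insert a prism into every triangle visited by a wire. This includes
the clause triangles and the two triangles just mentioned in each fork.
Call a quad \emph{live} if a wire crosses its gate. Switch all other quads
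off, permanently.

The live quads come in pairs with a common gate. Each pair forms a hexagon
with six distinct vertices, because one of the two quads belongs to a
prism and has two vertices interior to that prism. Replace each of these
hexagons by a ribbon $R_{20}$ with new interior vertices. The result is
$\sigma$. It is simplicial, since every edge we have added has an endpoint
interior to the gadget or ribbon containing it.

\step{Computing $\Zvol(\sigma)$.}
A \emph{state} $s$ switches each live quad on or off. Call it
\emph{permitted} if no two paired quads are both on. Let $\sigma_s$ be the
triangulation obtained by using these diagonals in place of the ribbons.
If there are $r$ ribbons, applying Theorem \ref{ribbon} to each in turn
gives
\[
\Zvol(\sigma)=60r+\min_{s\ \mathrm{permitted}}\Zvol(\sigma_s).
\]
But $\sigma_s$ arises from $\Lambda$ by connected sums along triangles,
first with the forks and then with the prisms. Put
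\[
K=60r+4\,(\mbox{number of forks})+3\,(\mbox{number of prisms}).
\]
By Corollary \ref{add}, $\mu$ is the least total excess of the gadgets in
a permitted state.

\step{From assignments to states.}
Suppose $\varphi$ is satisfied. In each fork, switch a quad off if its
literal is true and on if it is false. For each clause select the wire of
one true literal.

Each live quad of a prism faces along a wire, either toward the variable
or toward the clause. On a selected wire, switch on the prism quads facing
the variable, and switch off those facing the clause. On all other wires
do the reverse.

On a selected wire, the quad of each pair nearer the variable is off. On
the other wires, the quad nearer the clause is off. So the state is
permitted. Each prism has exactly one quad on, and each fork is in one of
its two states of excess 0 listed in Proposition \ref{fork}. Thus $\mu=0$.

\step{From states to assignments.}
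Take a permitted state with total excess $\mu$. For each variable declare
$\ell$ true just when $Q_0$ is on. By Proposition \ref{fork}, in a fork of
excess 0 every quad that is off belongs to a true literal.

Consider a clause such that all prisms on its wires, including its own,
and the forks of its variables have excess 0. Its own prism has a quad
that is on, necessarily a live one. The partner of that quad is off. If
the partner belongs to a prism, that prism now has two quads off, so its
other live quad is on. Continuing along the wire, we arrive at a quad of a
fork that is off. So the clause contains a true literal.

At most $\mu$ gadgets have positive excess, and each is relevant to at
most three clauses.
\proofend

\medskip
To finish we need a large sphere $\Lambda$ whose $\Zvol$ is known.
Subdivide an equilateral triangle into $N^2$ congruent equilateral
triangles, and cone its boundary to a new vertex $\infty$. Call this
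sphere $\Lambda_N$.

\begin{prop}\label{base}
$\Zvol(\Lambda_N)=N^2$.
\end{prop}

\proofstart
We use the volume argument of STT. Regard the vertices as points of
$\mathbf{C}\cup\{\infty\}$, the sphere at infinity of hyperbolic 3-space.
The signed volume of ideal tets is a cocycle, so all fillings on these
vertices have the same signed volume. The cone from $\infty$ consists of
$N^2$ regular ideal tets, all of the same sign. No ideal tet has greater
volume than a regular one \cite{milnor}. So every filling on these
vertices has at least $N^2$ tets. Any additional vertices can be projected
away.
\proofend

\begin{theorem}\label{hard}
Given a simplicial triangulation $\sigma$ of $S^2$ and an integer $k$, it
is NP-complete to decide whether $\tetvol(\sigma)\leq k$.
\end{theorem}

\proofstart
We have $\tetvol=\Zvol<2v$, so a taut filling is a certificate of
polynomial size.

Lichtenstein \cite{licht} showed that 3-SAT is NP-complete for formulas
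with planar incidence graph. After eliminating tautologies, repeated
literals, unit clauses, and variables occurring with only one sign, we may
assume that each clause involves two or three distinct variables and that
each variable occurs $d\geq2$ times. Replace such a variable by copies
$\xi_1,\ldots,\xi_d$, one for each occurrence, in the cyclic order given
by a planar embedding. Add the clauses $\neg\xi_i\vee\xi_{i+1}$, with
indices mod $d$. This standard step preserves satisfiability and
planarity, and produces a tidy formula $\varphi$.

A planar graph of maximum degree 3 can be drawn in polynomial time as a
subdivision in a square grid of polynomial size \cite{valiant}. The square
grid is obtained from the hexagonal grid by contracting one class of
parallel edges. Undoing these contractions gives a subdivision in the
hexagonal grid, since the degrees are at most 3. So the incidence graph of
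$\varphi$ can be laid out in the dual graph of $\Lambda_N$, with $N$
polynomially bounded.

By Propositions \ref{reduction} and \ref{base}, the resulting sphere has
$\Zvol(\sigma)\leq N^2+K$ just when $\varphi$ is satisfiable.
\proofend

\medskip
\note
If we take $\Lambda$ to be a finely subdivided octahedron, the degrees in
$\sigma$ are bounded by an absolute constant. We can still decide
satisfiability by computing both $\Zvol(\sigma)$ and $\Zvol(\Lambda)$. So
the problem remains NP-hard, under Turing reductions, for bounded degree.
Our bound is far above 6, and we do not settle whether
$\lceil\Qvol\rceil=\Zvol$ when the maximum degree is at most 6
\cite{filling,ellison}.

\section{Approximation}

Proposition \ref{pieces} tells us to cut $\sigma$ into small pieces while
disturbing few triangles. Vertices of large degree get in the way, because
a positive fraction of the triangles may touch them. However, a piece can
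keep two such vertices. One of them serves as $p_i$, and the other is the
one vertex that the piece may share with others.

We use the following theorem of Lipton and Tarjan \cite{lt}. There is a
constant $\lambda\geq1$ such that, given $r\geq1$ and a planar graph with
at most $v$ vertices, we can find in time $O(v\log v)$ a set of at most
$\lambda v/\sqrt r$ vertices whose removal leaves components with at most
$r$ vertices each.

\begin{theorem}\label{scheme}
Given $0<\eps\leq1$ and a simplicial triangulation $\sigma$ of $S^2$ with
$v$ vertices, we can find a filling $M$ of $X(\sigma)$ with
\[
\tetvol(\sigma)\leq|M|\leq(1+\eps)\,\tetvol(\sigma)
\]
in time $O(v\log v)+C(\eps)\,v$, where $C(\eps)$ depends only on $\eps$.
\end{theorem}

\proofstart
Write $X=X(\sigma)$ and $\delta=\eps/28$. Define
\[
D_0=1,\qquad r_j=\lceil(\lambda D_j/\delta)^2\rceil,\qquad
D_{j+1}=\lceil12\,r_jD_j/\delta\rceil.
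\]
The degrees of all vertices sum to less than $6v$. So for some
$j<\lceil6/\delta\rceil$, the vertices with degree in $(D_j,D_{j+1}]$ have
total degree at most $\delta v$. Fix such a $j$, and write $D=D_j$,
$r=r_j$, $D'=D_{j+1}$. Call a vertex of degree greater than $D'$ a
\emph{hub}. The number $h$ of hubs is at most $6v/D'$, so
\[
2h\leq 2hrD\leq\delta v.
\]

\step{Cutting.}
We mark three kinds of vertices as \emph{bad}.

First come the vertices with degree in $(D,D']$.

Second, apply the theorem of Lipton and Tarjan to the subgraph induced by
the vertices of degree at most $D$, and mark the vertices it removes.
Their total degree in $\sigma$ is at most
$D\lambda v/\sqrt r\leq\delta v$. What is left of that subgraph falls into
components with at most $r$ vertices.

Third, mark all vertices of those components that are adjacent to three or
more hubs. Suppose there are $n$ such components. Contracting each to a
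point, and keeping one edge to each adjacent hub, gives a simple planar
bipartite graph with $n+h$ vertices and at least $3n$ edges. Hence
$3n\leq2(n+h)$, or $n\leq2h$. So these vertices have total degree at most
$2hrD\leq\delta v$.

Altogether at most $3\delta v$ triangles contain a bad vertex. By
planarity, at most $2h\leq\delta v$ triangles have three hubs as vertices.

\step{Projecting.}
Let $V_1,V_2,\ldots$ be the unmarked components. Let $A_i$ consist of
$V_i$ and the hubs adjacent to it, of which there are at most two. Take
$p_i$ to be one of those hubs if there is one, and any vertex of $V_i$
otherwise. Then $A_i\setminus\{p_i\}$ contains at most one hub, and the
$V_i$ are disjoint. So Proposition \ref{pieces} applies.

A triangle $t$ that survives $\pi_i$ has at least two vertices in
$A_i\setminus\{p_i\}$, and therefore meets $V_i$. Different components are
not adjacent, so this happens for at most one $i$. Thus
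$|t-\sum_i\pi_it|$ is at most 2 for every triangle $t$ of $X$. It is 1 if
all three vertices are hubs. It is 0 if $t$ has no bad vertex and meets
some $V_i$, because then $t$ lies in $A_i$. Therefore
\[
\Bigl|X-\sum_i\pi_iX\Bigr|\leq2\cdot3\delta v+\delta v=7\delta v.
\]

\step{Filling.}
The cycle $\pi_iX$ is computed from the triangles meeting $V_i$. It lies
on at most $r+2$ vertices and has norm at most $rD$. So it has a taut
filling on those vertices with at most $rD$ tets, which we can find by
exhaustive search in time depending only on $\eps$.

Let $M$ be the sum of these taut fillings and a cone on
$X-\sum_i\pi_iX$. By Proposition \ref{pieces},
\[
|M|\leq\Zvol(X)+7\delta v.
\]
Finally $\Zvol(X)\geq v-3\geq v/4$, so
$7\delta v\leq\eps\,\Zvol(X)$.
\proofend

\medskip
\note
The constant $C(\eps)$ is enormous. It cannot be made polynomial in
$1/\eps$ unless $\mathrm{P}=\mathrm{NP}$, since taking $\eps=1/(2v)$
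computes $\tetvol$ exactly. The output $M$ is a chain, and we do not claim
that it is itself a simplicial ball. The next section turns it into an
explicit simplification of $\sigma$.

\section{Bistellar moves}

The \emph{bistellar moves}, or Pachner moves, on a triangulated surface
are flipping an edge, inserting a vertex of degree 3, and deleting a
vertex of degree 3. We require all triangulations to be simplicial. Let
$\moves(\sigma)$ be the least number of moves taking the sphere $\sigma$
to the boundary of a tet.

The identity in the next theorem also follows from the shellability of
taut fillings \cite[Theorem 3]{taut}. We adapt the counting argument of
that paper so that it applies to fillings that need not be taut.

\begin{theorem}\label{pachner}
We have $\moves(\sigma)=\Zvol(\sigma)-1$. Any filling $M$ of $X(\sigma)$
can be converted in polynomial time into a sequence of at most $|M|-1$
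moves taking $\sigma$ to the boundary of a tet. Hence deciding whether
$\moves(\sigma)\leq k$ is NP-complete, and the problem of finding a
shortest such sequence has a polynomial-time approximation scheme.
\end{theorem}

\proofstart
Each move changes $X(\sigma)$ by the boundary of one tet, so
$\Zvol(\sigma)\leq\moves(\sigma)+1$. We construct the sequence by
induction on $|M|$, with the additional requirement that a prescribed
triangle $t$ of $\sigma$ be kept throughout. If $v=4$ there is nothing to
do. Let $v>4$, and let $f$ be the number of triangles. Replacing $M$ by a
cone if that is smaller, we may assume $|M|\leq f-\deg(x,X(\sigma))$ for
every vertex $x$.

Suppose $\sigma$ contains a 3-cycle $t'$ that is not a face. Then $\sigma$
is the connected sum along $t'$ of spheres $\sigma_1$ and $\sigma_2$, with
$t$ in $\sigma_1$. Corollary \ref{add} gives fillings $M_1,M_2$ with
$|M_1|+|M_2|\leq|M|$. Reduce $\sigma_2$ to the boundary of a tet, keeping
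$t'$. These moves are legal in $\sigma$, because the only edges of
$\sigma_1$ between vertices of $\sigma_2$ are those of $t'$. Delete the
one remaining vertex of $\sigma_2$ outside $t'$, and then reduce
$\sigma_1$, keeping $t$. The number of moves is at most
\[
(|M_2|-1)+1+(|M_1|-1)\leq|M|-1.
\]

Otherwise every 3-cycle is a face. Then all degrees are at least 4, every
flip is legal, and $|M|\leq f-4$. Assign each triangle of $\sigma$ to a
tet of $M$ whose boundary contains it with the correct sign. No tet
receives three triangles, as that would require a vertex of degree 3. So
at least four tets receive two triangles each. These pairs of triangles
meet along four different edges, and one of those edges is not a side of
$t$. Flip it, remove the corresponding tet from $M$, and apply induction.

There are $O(f)$ recursive steps, each taking polynomial time. Taking $M$
taut gives the identity, and the last assertions follow from Theorems
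\ref{hard} and \ref{scheme}.
\proofend

\section{Higher genus}

The integral volume $\Zvol$ makes sense for any triangulated closed
oriented surface. Without a restriction on the topology, the approximation
scheme is lost.

\begin{theorem}\label{genus}
Unless $\mathrm{P}=\mathrm{NP}$, there is an $\eps>0$ such that no
polynomial-time algorithm approximates $\Zvol$ within a factor $1+\eps$
for all triangulated closed oriented surfaces.
\end{theorem}

\proofstart
We use Feige's form of the PCP theorem \cite{feige}. For some $\eta>0$,
given a 3-SAT formula with $n$ clauses in which each variable occurs five
times, it is NP-hard to distinguish satisfiable formulas from those for
which every assignment violates at least $\eta n$ clauses.

Make the formula tidy by splitting its variables, as in the proof of
Theorem \ref{hard}. Suppose an assignment violates $d$ clauses of the tidy
formula. Any variable whose copies disagree accounts for at least one of
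these. So giving each original variable the value of its first copy
violates at most $5d$ original clauses.

Fix a triangulated sphere in which one triangle is joined, by otherwise
disjoint dual paths, to three triangles with disjoint vertex sets. Take a
copy of this sphere for each vertex of the incidence graph. For each edge
of the graph, delete one of the three triangles from each of the two
copies, and join the holes by an annulus of six triangles, respecting
orientation. The resulting surface $\Lambda$ has $O(n)$ triangles, and its
dual graph contains a subdivision of the incidence graph.

Apply Proposition \ref{reduction}. In the satisfiable case $\mu=0$, and in
the other case $\mu\geq\eta n/15$. Both $\Zvol(\sigma)$ and
$\Zvol(\Lambda)$ are $O(n)$. Approximating both within a factor $1+\eps$
therefore determines $\mu$ to within $O(\eps n)$, which distinguishes the
two cases when $\eps$ is small enough. The surfaces may be disconnected,
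but by Corollary \ref{add} an algorithm for connected surfaces could be
applied to each component.
\proofend

\end{document}
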